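\documentclass[aps,pre,onecolumn,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\li}{\operatorname{li}}
\newcommand{\one}{\mathbf{1}}
\begin{document}
\title{Average path length in Barab\'asi--Albert and hidden-variable
networks with scaling exponent three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the average path length of scale-free networks with exponent
$\alpha=3$ up to an error that vanishes as the size $N$ grows. It equals
$(2/\mu)\li(\frac{\mu}{2}\ln N)-\ln\ln\ln N$, where $\li$ is the logarithmic
integral, plus a constant and a bounded periodic term, both expressed through
a branching process. For Barab\'asi--Albert networks with $m\ge2$ links per
new vertex, $\mu=2/\ln\frac{m+1}{m-1}$. For their hidden-variable counterpart,
$\mu=m$. We also obtain the asymptotic distance distribution, whose width stays
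bounded, and we allow logarithmic corrections to the distribution of hidden
variables. Earlier theorems for $\alpha=3$ give the leading order
$\ln N/\ln\ln N$. The formula of Fronczak, Fronczak and Ho\l yst turns out to
be too small by an amount of order $\ln N/(\ln\ln N)^2$.
\end{abstract}

\pacs{89.75.-k, 02.50.-r, 05.50.+q}
\maketitle

Short paths and power-law degree distributions $P(k)\sim k^{-\alpha}$ occur
together in many real networks. Two families of models reproduce both features.
The networks of Barab\'asi and Albert (BA) grow by preferential attachment and
have $\alpha=3$ \cite{BA}. In networks with hidden variables, each vertex
carries a weight $h_i$, and links appear independently with probability close
to $h_ih_j/\beta$ \cite{CL,cald,BP,NR}.

Fronczak, Fronczak and Ho\l yst \cite{FFH} derived a parameter-free expression
for the average path length (APL) of such networks by treating different walks
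as independent. For BA networks with $m$ links per new vertex, and also for
hidden variables with density $2m^2/h^3$, it reads
\begin{equation}\label{ffh}
l_0=\frac{\ln N-\ln(m/2)-1-\gamma}{\ln\ln N+\ln(m/2)}+\frac32 ,
\end{equation}
where $\gamma$ is Euler's constant.

Distances are now understood in detail on both sides of $\alpha=3$. For
uncorrelated networks with $\alpha>3$ they are known down to their bounded
fluctuations \cite{DMS,HHM,EHH}. The same is true for the configuration model
with $2<\alpha<3$, where they grow like $\ln\ln N$ \cite{HHZ,HK}. For
preferential attachment with $\alpha>3$ the leading term was found recently
\cite{HZ}. At $\alpha=3$, the sharpest theorems we know of give the typical
distance as $(1+o(1))\ln N/\ln\ln N$ (see \cite{BR,CL,CH} and the accounts in
\cite{DMM,HZ}). Dereich, M\"onch and M\"orters \cite{DMM} showed how the
prefactor changes when the power law has a logarithmic correction. These
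results leave open every further term and the width of the distance
distribution, so they cannot decide how accurate (\ref{ffh}) is.

In this paper we reduce the error at $\alpha=3$ from $o(\ln N/\ln\ln N)$ to
$o(1)$. We prove that
\begin{equation}\label{main0}
l=\frac2\mu\li\Big(\frac\mu2\ln N\Big)-\ln\ln\ln N
+\text{constant}+\text{periodic term}+o(1),
\end{equation}
both for hidden variables and for the BA model itself, with all its
correlations. The precise statement is Theorem \ref{thm}. The logarithmic
integral has a simple origin. Equation (\ref{ffh}) lets the neighborhood of a
vertex grow by the factor $\frac m2\ln N$ at every step. But a shell of total
weight $S$ rarely meets a hub much heavier than $S$, so it grows only by the
factor $\mu\ln S$.

We use several known tools. Growing two neighborhoods until they meet is the
method of \cite{HHM,EHH,HHZ}. The branching processes below come from
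\cite{NR} and \cite{BBCS}, and the offspring operator of the second was studied
in \cite{HHR,HZ}. Rescaling a branching process of infinite mean through the
iterates of its Laplace exponent is an idea found in \cite{grey,SB}. The
constant $\ln\frac{m+1}{m-1}$ appeared in Riordan's work on percolation in BA
networks \cite{rio}.

Below, $c$ and $C$ are positive constants that may change from line to line,
and $a\asymp b$ means $cb\le a\le Cb$. Given $\mu>0$ and $\kappa\ge1$, let $F$
be an increasing continuous bijection of the real line such that
\begin{equation}\label{F}
F(L)=\frac{\li(\mu L)}{\kappa\mu}-\frac12\ln\ln(\mu L)\quad\text{for large }L,
\qquad\text{and put}\quad \sigma(t)=\exp[-F^{-1}(t)] .
\end{equation}
Differentiating $F$ shows that, for fixed $\varepsilon$ and $t\to\infty$,
\begin{equation}\label{sig}
\ln[1/\sigma(t)]\sim\kappa t\ln t,\qquad
\sigma(t)/\sigma(t+\varepsilon)\asymp(t\ln t)^{\kappa\varepsilon}.
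\end{equation}
Our first lemma says that $F$ counts the steps of the recursion that governs
both models.

\begin{lem}\label{L1}
Let $0<q<1$, $s_0\asymp\sigma(t)$ and $L_k=\ln(1/s_k)$. Suppose that
\begin{equation}\label{rec}
s_{k+1}=s_k(\mu L_k)^\kappa\exp[O(1/L_k+q^k)]
\end{equation}
as long as $s_k$ stays below a small constant. Then there is a constant $t_0$
such that $s_k\asymp\sigma(t-k)$ for $0\le k\le t-t_0$, uniformly in $t$ and $k$.
\end{lem}
{\bf Proof.} Put $\delta(L)=\kappa\ln(\mu L)$. Then
$F'=1/\delta-\delta'/(2\delta)$, $F''=-\delta'/\delta^2+O(L^{-2})$ and
$F'''=O(L^{-2})$. We have $L_{k+1}=L_k-\delta(L_k)+O(1/L_k+q^k)$. In Taylor's
formula the two terms $\pm\delta'/2$ cancel, which leaves
\[
F(L_{k+1})=F(L_k)-1+O\Big(\frac{1/L_k+q^k}{\ln L_k}\Big).
\]
The points $L_j$ are spaced by about $\kappa\ln L_j$, so
$\sum_{j<k}(L_j\ln L_j)^{-1}\le C\int_{L_k}^\infty dL/(L\ln^2L)=C/\ln L_k$.
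Hence $F(L_k)=t-k+O(1/\ln L_k)$. By induction $s_k$ stays small for
$k\le t-t_0$. Since $F'\asymp1/\ln L$, we get $L_k=F^{-1}(t-k)+O(1)$. $\Box$

We now specify the two models. Throughout, $\lambda=(\ln N)^\kappa$.

{\it Networks with hidden variables.} Let $\rho$ be a distribution on
$[h_0,\infty)$, $h_0>0$, with finite mean and
\begin{equation}\label{M}
M(t):=\langle h^2\one_{h\le t}\rangle/\langle h\rangle
=(\mu\ln t)^\kappa\,[1+O(1/\ln t)] .
\end{equation}
A pure power law with $\alpha=3$ has $\kappa=1$. The hidden variables
$h_1,\dots,h_N\ge h_0$ are assumed to satisfy
\begin{equation}\label{H}
\sup_t\Big|\frac1N\sum_ih_i\one_{h_i>t}-\langle h\one_{h>t}\rangle\Big|
\le\frac{\lambda}{\sqrt N},\qquad \sum_ih_i^2\le CN\lambda .
\end{equation}
Independent samples from $\rho$ do so with probability tending to one
({\it Appendix B}). Links are independent, with probabilities
$1-e^{-h_ih_j/\beta}\le\widetilde p_{ij}\le\min(1,h_ih_j/\beta)$, where
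$\beta=\langle h\rangle N$. In this model we write $h^+=h^-=h$.

For a large fixed $Q$, (\ref{M}) gives $M(Qt)-M(t)\asymp(\ln t)^{\kappa-1}$.
Summing over geometric blocks, we find for large $t$
\begin{equation}\label{tail}
\langle h\one_{h>t}\rangle\asymp(\ln t)^{\kappa-1}/t,\qquad
\langle h^3\one_{h\le t}\rangle\le Ct(\ln t)^{\kappa-1}.
\end{equation}
Splitting the following average at $h=1/s$, with $L=\ln(1/s)$, we obtain
\begin{equation}\label{phi}
\phi(s):=\langle h(1-e^{-sh})\rangle/\langle h\rangle
=s(\mu L)^\kappa[1+O(1/L)].
\end{equation}

{\it BA networks.} Fix $m\ge2$ and start from two vertices joined by $m$ links.
Each later vertex attaches $m$ stubs to older vertices, one stub at a time, with
probabilities proportional to the current degrees. This is the sequential model
of Berger, Borgs, Chayes and Saberi, whose Theorem 2.1 \cite{BBCS} represents
it as follows. Let $\psi_1=1$, and let $\psi_j$, $j\ge2$, be independent
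Beta$(m,(2j-3)m)$ variables. Given these, all stubs are independent, and a stub
of $v$ ends at $j<v$ with probability
$\pi_{vj}=\psi_j\prod_{j<i<v}(1-\psi_i)$.

For $j\ge 2$ write $\psi_j=g_j/(g_j+g_j')$, where $g_j$ and $g_j'$ are
independent Gamma variables of shapes $m$ and $(2j-3)m$. Let $g_1$ be one more
Gamma$(m)$ variable. We call $g_j$ the strength of $j$, and we set
\begin{equation}\label{muBA}
\kappa=1,\qquad \mu=\frac{2}{\ln\frac{m+1}{m-1}},\qquad h_j=\sqrt{N/j},\qquad
h_j^+=h_j\max(1,g_j),\qquad h_j^-=h_j\min(1,g_j).
\end{equation}
In {\it Appendix B} we show that almost surely, for all $j<v$,
\begin{equation}\label{pi}
\pi_{vj}=\frac{g_jh_jh_v}{2mN}\exp\Big[O\Big(\frac{\ln(j+1)}{\sqrt j}\Big)\Big].
\end{equation}
All statements about the finite BA network are proved conditionally on almost
every sequence $(g_j,g_j')$, and their constants may depend on this sequence.
Convergence in probability then also holds unconditionally.

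In each model the neighborhood of a random vertex resembles a random tree. For
hidden variables, the root has $h\sim\rho$. The children of an individual $h$
form a Poisson process of intensity $hh'\rho(dh')/\langle h\rangle$.

For BA networks, an individual has a position $x=1/h\in(0,1]$, a strength $g$,
and $\nu$ free stubs. It has $\nu$ {\it older} children, placed independently
and uniformly on $(0,x]$. Each of them has $m$ free stubs and a Gamma$(m+1)$
strength. Its {\it younger} children form a Poisson process of rate $gh$ on
$[x,1]$. Each of them has $m-1$ free stubs and a Gamma$(m)$ strength. The root
has $x^2$ uniform, $m$ free stubs and a Gamma$(m)$ strength. Strengths are drawn
independently.

Let $Z_k$ and $Z_k^\pm$ be the sums of $h$ and $h^\pm$ over generation $k$. For
a function $f\ge0$ of an individual, $f(U)$ denotes its sum over a set $U$, and
$Tf$ is defined by
\[
e^{-Tf(v)}=\E\,e^{-f(\text{children of }v)} .
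\]
Let $G_f(v)$ be $1-e^{-f(v)}$, averaged over the strength of $v$ in the BA case.
We say that $f$ {\it has size} $s$ if
\begin{equation}\label{size}
\frac{csh}{1+csh}\le G_f\le Csh .
\end{equation}
The functions $sh$ and $sh^\pm$ have size $s$. For large $z=sh$ this follows
from $\E e^{-z\min(1,g)}\le e^{-z}+(1+z)^{-m}$.

\begin{lem}\label{L2}
Let $f$ be $sh$, $sh^+$ or $sh^-$, with $s\asymp\sigma(t)$. Then $T^kf$ has
size $\sigma(t-k)$ for $0\le k\le t-t_0$, with constants independent of $t$
and $k$.
\end{lem}
{\bf Proof.} For hidden variables $T(sh)=\phi(s)h$, so (\ref{phi}) and Lemma
\ref{L1} apply. The BA case, which produces the value (\ref{muBA}) of $\mu$, is
proved in {\it Appendix A}. $\Box$

\begin{lem}\label{L3}
The variables $Y_k=F(\ln Z_k)-k$ and $Y_k^\pm=F(\ln Z_k^\pm)-k$ converge in
probability to a common limit $Y$, which equals $-\infty$ if the tree dies out.
The tree survives with positive probability. On survival, $Y$ is finite, has no
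atoms and has exponentially bounded tails. Moreover, for $t\ge t_0$ and all $k$,
\begin{equation}\label{tt}
1-\E e^{-\sigma(t)Z_k^+}\le Ce^{-(t-k)},\qquad
\E\big[e^{-\sigma(t)Z_k^-};Z_k>0\big]\le Ce^{-c(k-t)} .
\end{equation}
\end{lem}
{\bf Proof.} Let ${\cal F}_k$ record generations $0,\dots,k$, except for the
strengths in generation $k$. Then
$\E[e^{-f(\text{generation }n)}|{\cal F}_k]$ is the product of
$1-G_{T^{n-k}f}$ over generation $k$. Fix $y$ and put
$\zeta_k=\sigma(k+y)Z_k$. For $n\ge k\ge t_0-y$, Lemma \ref{L2} gives
\begin{equation}\label{sand}
1-C\zeta_k\le\E\big[e^{-\sigma(n+y)Z_n}\,\big|\,{\cal F}_k\big]
\le\frac1{1+c\zeta_k},
\end{equation}
and the same with $Z_n^\pm$ in place of $Z_n$. By (\ref{sig}), as $k\to\infty$,
$\zeta_k$ tends uniformly to $0$ on $\{Y_k\le y-\varepsilon\}$ and to $\infty$
on $\{Y_k\ge y+\varepsilon\}$. Hence
\[
P(Y_k\le y-\varepsilon,\,Y_n\ge y)+P(Y_k\ge y+\varepsilon,\,Y_n\le y)\to0
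\]
uniformly in $n\ge k$, and likewise with $Y_n^\pm$. This proves convergence in
probability to a common limit in $[-\infty,\infty]$.

The first bound in (\ref{tt}) is (\ref{sand}) applied at generation $0$. It is
trivial if $t-k<t_0$. For the second we may assume $k>t$. In the BA tree
$Z_j\ge2^j$, and we apply (\ref{sand}) at generation $j=\lceil k-t+t_0\rceil$.
For hidden variables, the left side is at most
$\langle h\rangle[\phi^k(\infty)-\phi^k(\sigma(t))]$, where $\phi^k$ is the
$k$th iterate. After $\lfloor t-t_0\rfloor$ iterations $\sigma(t)$ has grown to
at least $c$. The function $\phi$ is increasing, bounded and strictly concave,
with $\phi'(0)=\infty$. It therefore has a fixed point $u_*>0$ that attracts
$[c,\infty]$ at a geometric rate, and the bound follows. The survival
probability is $1-\langle e^{-hu_*}\rangle>0$ for hidden variables and $1$ for
BA. Finiteness and the tail bounds follow from (\ref{tt}) with $t=k+y$ and
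$k\to\infty$.

It remains to exclude atoms. Letting $n\to\infty$ in (\ref{sand}) gives
$P(Y<y|{\cal F}_k)\ge1-C\zeta_k$ and $P(Y\le y|{\cal F}_k)\le1/(1+c\zeta_k)$.
This holds first when $y$ is not an atom, and then for all $y$ by one-sided
limits. Thus $P(Y=y|{\cal F}_k)\le\min(C\zeta_k,1/(c\zeta_k))$. By L\'evy's
zero--one law, on $\{Y=y\}$ the sequence $\zeta_k$ eventually stays in a fixed
interval $[1/Q,Q]$.

Put $H=2Q/\sigma(k+1+y)$. Given ${\cal F}_k$, generation $k+1$ contains an
individual with $h>H$ with probability at least
$c\min(1,Z_k(\ln H)^{\kappa-1}/H)$. For hidden variables this is (\ref{tail}).
For BA it holds because an older child of $v$ has $h>H$ with probability
$\min(1,h_v/H)$. When $\zeta_k\ge1/Q$, the bound is at least $c/(k\ln k)$ by
(\ref{sig}). This series diverges, so the conditional Borel--Cantelli lemma
gives $\zeta_{k+1}>2Q$ infinitely often on $\{Y=y\}$. Hence $P(Y=y)=0$. $\Box$

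One may think of $Y$ as the head start of the root, measured in steps. By Lemma
\ref{L3} and (\ref{sig}), its law is given by the deterministic limit
\begin{equation}\label{law}
P(Y\le y)=\lim_{k\to\infty}\E e^{-\sigma(k+y)Z_k}
=\lim_{k\to\infty}\E\exp\big[-T^k(\sigma(k+y)h)(\text{root})\big].
\end{equation}

We return to the finite network. Choose a root uniformly at random, let
$\Gamma_j$ be the shell of vertices at distance $j$ from it, and put
$S_j^\pm=h^\pm(\Gamma_j)$. To {\it process} a shell is to reveal all links at
its vertices. Set
\[
R=\sqrt N\lambda^{-25},\qquad R_1=\lfloor\sqrt N\lambda^{-31}\rfloor .
\]
An {\it exploration to depth} $k$ processes $\Gamma_0,\dots,\Gamma_{k-1}$ and
has $\Gamma_k$ as its last shell, with one exception. If $S_j^+>R$ for some
$j<k$, the exploration {\it overflows}. It then processes the first such shell
and stops, with last shell $\Gamma_{j+1}$. We call an exploration {\it clean} if
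the following hold:
\begin{itemize}
\item its root was not discovered earlier, and the links it reveals lead to
distinct new vertices;
\item the vertices it discovers have total $h^+$ weight at most
$\sqrt N\lambda^{-10}$;
\item if it overflows, its last shell has $h^-$ weight at least $R_1$.
\end{itemize}
The next two lemmas are proved in {\it Appendices B} and {\it C}.

\begin{lem}\label{L4}
Run up to four successive explorations to depth $k\le\ln N$. Given any clean
outcome of the earlier ones, the next one is clean with probability
$1-O(\lambda^{-5})$, and
\begin{equation}\label{cmp}
\E\big[e^{-sS_k^\pm};\text{\rm no overflow}\big]
=\E e^{-sZ_k^\pm}+O(\lambda^{-5})
\end{equation}
uniformly over $1/s\in\{0,1,\dots,R_1\}$, with the convention $\infty\cdot0=0$.
\end{lem}

\begin{lem}\label{L5}
(i) Suppose that two clean explorations have last shells $U$ and $U'$, each of
$h^-$ weight at least $N^{0.4}$. Let $\Delta$ be the distance between $U$ and
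$U'$. Given the explorations, for $1\le n\le4\ln\ln\ln N$,
\[
P(\Delta\le n)\le C^n\,\frac{\lambda^{n-1}h^+(U)h^+(U')}{N},\qquad
P(\Delta>n)\le\frac{(Cn)^nN}{\lambda^{n-1}h^-(U)h^-(U')}+N^{-0.2}.
\]
(ii) With probability tending to one, all finite distances in the network are
at most $C\ln^4N$.
\end{lem}

Let $P_N(x)$ be the fraction of connected pairs of vertices whose distance is at
most $x$, and let $l$ be the average distance over connected pairs. Both refer
to a single realization of the network.

\begin{thm}\label{thm}
In either model, let $Y$ and $Y'$ be independent with the law (\ref{law})
conditioned on being finite, and let $\overline Y$ be their mean. Put
\begin{equation}\label{DN}
D_N=\frac2{\kappa\mu}\li\Big(\frac\mu2\ln N\Big)-\ln\ln\ln N .
\end{equation}
Then, with errors that tend to zero in probability,
\begin{align}
P_N(x)&=P(Y+Y'\ge D_N+1-x)+o(1)\quad\text{uniformly over integers }x,
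\label{dist}\\
l&=D_N+\tfrac32-2\overline Y+\Psi(D_N)+o(1).\label{apl}
\end{align}
Here $\Psi(a)=\E[\lceil a-Y-Y'\rceil-(a-Y-Y')]-\frac12$ is continuous, has
period one and mean zero, and satisfies $|\Psi|\le\frac12$.
\end{thm}
{\bf Proof.} Let $t_N=F(\frac12\ln N)$, so that $2t_N=D_N+o(1)$, and let
$w=\lfloor\ln\ln\ln N\rfloor$. Near $L=\frac12\ln N$ we have
$1/F'=\ln\lambda+O(1)$. Therefore
\begin{equation}\label{loc}
1/\sigma(t_N+r)=\sqrt N\,\lambda^{r+o(1)}\quad\text{uniformly for }|r|\le2w .
\end{equation}

Explore four random roots $i=1,\dots,4$ to depth $k=\lfloor t_N\rfloor-w$. For
root $i$ put $X_i^\pm=F(\ln S_k^\pm)-k$, or $+\infty$ if there is an overflow.
For fixed $y$, the value $1/s=\lfloor1/\sigma(k+y)\rfloor$ is allowed in Lemma
\ref{L4} when $N$ is large. By (\ref{cmp}), (\ref{sig}) and Lemma \ref{L3}, both
$X_i^+$ and $X_i^-$ converge in distribution to the law (\ref{law}), and
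different roots are asymptotically independent. The case $s=\infty$ shows that
the probability of an empty last shell tends to the extinction probability. So
$X_i^\pm$ are tight on the event that the last shell is nonempty. Since
$X_i^-\le X_i^+$ and the limit laws agree, $X_i^+-X_i^-\to0$ in probability on
that event.

If the first two explorations are clean and one last shell is empty, the two
roots are not connected. If both last shells are nonempty, the distance between
the roots is $d=2k+\Delta$. For an integer $x=D_N+O(1)$ take
$n=x-2k=2w+O(1)$. By (\ref{loc}),
\[
\lambda^{n-1}h^\pm(U)h^\pm(U')/N=\lambda^{\,x-1-D_N+X_1^++X_2^++o(1)},
\qquad (Cn)^n=\lambda^{o(1)} .
\]
The distribution function of $Y+Y'$ is uniformly continuous, so the exponent is
unlikely to be close to zero for any integer $x$. Lemma \ref{L5}(i) now shows
that, on the event that both last shells are nonempty and up to probability
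$o(1)$,
\begin{equation}\label{pair}
d=\lceil D_N+1-X_1^+-X_2^+\rceil .
\end{equation}
By symmetry the same holds for roots $3$ and $4$. Hence the fraction of all
pairs within distance $x$ has variance $o(1)$. So has the fraction of connected
pairs, which tends to the squared survival probability. Their means are given
by (\ref{pair}), and (\ref{dist}) follows, uniformly by tightness.

To pass to the average we need tail bounds. Note that $F(\ln R_1)=t_N+O(1)$.
First let $k\le t_N$. By (\ref{cmp}) and (\ref{tt}) with $s=1/R_1$, an overflow
has probability at most $Ce^{-(t_N-k)}+O(\lambda^{-5})$. Two clean explorations
without overflow give $d>2k$.

Next let $t_N\le k\le\ln N$. Subtract the case $s=\infty$ of (\ref{cmp}) from
the case $s=1/R_1$, and use (\ref{tt}). This gives
\[
P(\text{no overflow},\ 0<S_k^-<R_1)\le Ce^{-c(k-t_N)}+O(\lambda^{-5}).
\]
Outside this event, the last shell of a clean exploration is empty or has $h^-$
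weight at least $R_1$. If both last shells are that heavy, Lemma \ref{L5}(i)
gives $P(\Delta>70)=O(\lambda^{-7})$, while $d\le2k+\Delta$. Altogether,
\[
P(|d-D_N|\ge r,\ d<\infty)\le Ce^{-cr}+O(\lambda^{-5})\quad\text{for all }r\ge0 .
\]
On the event in Lemma \ref{L5}(ii), only $r\le C\lambda^4$ can occur. On this
event, pairs with $|d-D_N|\ge r_0$ contribute at most $Ce^{-cr_0}+o(1)$ to the
expectation of $|d-D_N|\one_{d<\infty}$. We apply Markov's inequality to these
pairs and (\ref{dist}) to the others, and let $r_0\to\infty$. The result is
$l=\E\lceil D_N+1-Y-Y'\rceil+o(1)$, which is (\ref{apl}). The function $\Psi$
is continuous because $Y+Y'$ has no atoms, and its other properties are
immediate. $\Box$

We now apply the theorem to specific networks. Expanding the logarithmic
integral gives
\begin{equation}\label{exp}
D_N=\frac{\ln N}{\kappa\Lambda}\Big[1+\frac1\Lambda+\frac2{\Lambda^2}
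+O(\Lambda^{-3})\Big],\qquad \Lambda=\ln\ln N+\ln(\mu/2).
\end{equation}
Every term of this series diverges with $N$, so no truncation of it is accurate
to within a constant.

{\it Scale-free networks with $\alpha=3$.} Take $\rho(h)=2m^2/h^3$ for $h\ge m$,
as in Model C of \cite{FFH}. Then $M(t)=m\ln(t/m)$, so $\kappa=1$ and $\mu=m$.
The deterministic values $h_i=m\sqrt{N/i}$ also satisfy (\ref{H}). They give
$h_ih_j/\beta=m/(2\sqrt{ij})$, which is the approximation to BA networks used in
\cite{FFH}. In both cases (\ref{law}) reduces to the iteration of one function:
\[
P(Y\le y)=\langle e^{-hu(y)}\rangle,\qquad
u(y)=\lim_{k\to\infty}\phi^k(\sigma(k+y)),\qquad
\phi(s)=1-\int_1^\infty\frac{e^{-msz}}{z^2}\,dz .
\]
Up to a bounded amount, (\ref{ffh}) is the first term of (\ref{exp}). Hence
\begin{equation}
l-l_0=[1+o(1)]\,\frac{\ln N}{(\ln\ln N)^2}.
\end{equation}

{\it Scale-free BA networks.} Here the network is connected, $Y$ is always
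finite, and
\begin{equation}
l_{BA}=\ln\frac{m+1}{m-1}\;\li\bigg(\frac{\ln N}{\ln\frac{m+1}{m-1}}\bigg)
-\ln\ln\ln N+\frac32-2\overline Y+\Psi(D_N)+o(1).
\end{equation}
Comparison with (\ref{ffh}) gives
\begin{equation}
l_{BA}-l_0=\Big[1+\ln\frac m\mu+o(1)\Big]\frac{\ln N}{(\ln\ln N)^2}.
\end{equation}
Since $\mu<m$, paths in a BA network are longer than in its hidden-variable
approximation, by a margin that diverges with $N$. The effect is strongest in
sparse networks: $\mu=2/\ln3\approx1.82$ for $m=2$, whereas
$\mu=m-1/(3m)+O(m^{-3})$ for large $m$.

{\it Logarithmic corrections.} Suppose that $P(h>t)=at^{-2}(\ln t)^{\kappa-1}$
for large $t$. Then (\ref{M}) holds with
$\mu^\kappa=2a/(\kappa\langle h\rangle)$. The leading order
$\ln N/(\kappa\ln\ln N)$ is that of Theorem 2 in \cite{DMM}, which needs less
regularity of the tail. Equations (\ref{dist}) and (\ref{apl}) add all further
terms.

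To conclude, we have obtained the APL and the distance distribution at
$\alpha=3$ with vanishing error, for hidden variables and for preferential
attachment. The diverging part of the APL depends on the model only through
$\mu$ and $\kappa$. The distance between two typical vertices is determined by
their two head starts, as in (\ref{pair}). Some questions remain. We have no
closed form for $\overline Y$ or $\Psi$ beyond (\ref{law}), and we have treated
only the sequential version of the BA rule. We also give no rate of convergence.
It may be very slow, so our results do not rule out that (\ref{ffh}) fits
networks of moderate size well, as reported in \cite{FFH}.

{\it Appendix A.} We prove Lemma \ref{L2} for the BA tree. Let $G_f^o(x)$ and
$G_f^y(x)$ be the values of $G_f$ for an older and a younger child at position
$x$. By the definition of the tree,
\begin{equation}\label{TBA}
e^{-Tf}=[1-hA(x)]^\nu e^{-ghB(x)},\qquad
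A(x)=\int_0^xG^o_f,\qquad B(x)=\int_x^1G^y_f .
\end{equation}
Averaging over $g$ gives $G_{Tf}=1-(1-hA)^\nu(1+hB)^{-\nu'}$. Here $(\nu,\nu')$
is $(m,m+1)$ for an older child, $(m-1,m)$ for a younger child, and $(m,m)$ for
the root. Since $m\ge2$, it follows that
\begin{equation}\label{z}
\frac z{1+z}\le G_{Tf}\le z\quad\text{with }z=h(\nu A+\nu'B),\qquad
G^y_{Tf}\le G^o_{Tf}\le2G^y_{Tf}.
\end{equation}

Let $A_k,B_k$ be the functions that describe $T^kf$, and put $I_k=A_k(1)$ and
$\Lambda_k=\ln(1/I_k)$. By (\ref{size}),
$A_1+B_1\asymp I_1\asymp s\ln(1/s)\asymp\sigma(t-1)$. For $k\ge2$, the last
inequality in (\ref{z}) gives $I_k/2\le A_k+B_k\le I_k$. Thus $T^kf$ has size
$I_k$, with uniform constants, and we must show that $I_k\asymp\sigma(t-k)$.
While $I_k$ is small we have $I_{k+1}\asymp I_k\Lambda_k$, so
\[
\eta_k:=1-\Lambda_{k+1}/\Lambda_k\asymp(\ln\Lambda_k)/\Lambda_k .
\]

In the integrals for $A_{k+1}$ and $B_{k+1}$, the region $x<I_k$ contributes
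$O(I_k)$. In the remaining region, replacing $G$ by $z$ costs at most
$\int_{I_k}^1z^2dx=O(I_k)$. Put $p_k(\theta)=(A_k,B_k)(e^{-\theta\Lambda_k})$ for
$0\le\theta\le1$. Then
\begin{equation}\label{pk}
p_{k+1}(\theta)=\Lambda_k\,(Kp_k)\big((1-\eta_k)\theta\big)+O(I_k),
\end{equation}
where
\[
K(A,B)(\theta)=\Big(\int_\theta^1[mA+(m+1)B],\ \int_0^\theta[(m-1)A+mB]\Big).
\]
Exchanging the order of integration shows that $K$ is symmetric for the bilinear
form
\[
[p,\tilde p]=\int_0^1p\cdot J\tilde p\,d\theta,\qquad
J=\begin{pmatrix}m-1&m\\m&m+1\end{pmatrix}.
\]
Define
\[
r(\theta)=\Big(\cosh\frac\theta\mu-m\sinh\frac\theta\mu,\
(m-1)\sinh\frac\theta\mu\Big).
\]
Differentiation gives $\mu r'=(-(Jr)_2,(Jr)_1)$. Clearly $r_2(0)=0$. Also
$r_1(1)=0$, because (\ref{muBA}) says that $\tanh(1/\mu)=1/m$. Hence
\begin{equation}\label{eig}
Kr=\mu r,\qquad r'\cdot Jr=0,\qquad r\asymp(1-\theta,\theta).
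\end{equation}

Next we show that $K$ has a spectral gap. If $p=(A,B)\ge0$, the two components
of $Kp$ add up to at least $\int_0^1(A+B)$ at every $\theta$. Applying $K$ again
gives $K^2p\ge c[p,r]r$. So, for small $c$, the map $p\mapsto K^2p-c[p,r]r$ is a
positive operator that multiplies $r$ by $(q\mu)^2$, for some $0<q<1$. It
coincides with $K^2$ on the $K$-invariant subspace $\{e:[e,r]=0\}$. Moreover
$|Ke|\le C\|e\|r$, where $\|\cdot\|$ is the supremum norm. Therefore
\begin{equation}\label{gap}
\|K^ne\|\le C(q\mu)^n\|e\|\quad\text{whenever }[e,r]=0 .
\end{equation}

Write $p_k=s_k(r+e_k)$ with $[e_k,r]=0$. Then $s_k\asymp I_k$ and
$\|e_k\|\le C$. The function $Ke_k$ is Lipschitz with constant $C\|e_k\|$, so
(\ref{pk}) becomes
\[
s_{k+1}(r+e_{k+1})=\mu\Lambda_ks_k\Big[r-\eta_k\theta r'+\mu^{-1}Ke_k
+O\big(\eta_k^2+\eta_k\|e_k\|+\Lambda_k^{-1}\big)\Big].
\]
Pair both sides with $r$. We have $[Ke_k,r]=0$, and $[\theta r',r]=0$ by
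(\ref{eig}). The second identity is the reason why $\ln\ln\ln N$ has the same
coefficient in both models. We obtain
\[
s_{k+1}=\mu\Lambda_ks_k\big[1+O(\eta_k^2+\eta_k\|e_k\|+\Lambda_k^{-1})\big],
\qquad e_{k+1}=\mu^{-1}Ke_k+O(\eta_k).
\]
The last error term lies in the subspace $[e,r]=0$, because the other two terms
do. Since $\eta_j\le C\eta_k$ for $j\le k$, (\ref{gap}) gives
$\|e_k\|\le C(q^k+\eta_k)$. Finally $\eta_k^2=O(1/\Lambda_k)$ and
$\Lambda_k=\ln(1/s_k)+O(1)$. So $(s_k)_{k\ge1}$ obeys (\ref{rec}) with
$\kappa=1$, and Lemma \ref{L1} yields $I_k\asymp s_k\asymp\sigma(t-k)$. $\Box$

{\it Appendix B.} We first verify the stated properties of the models, and then
prove Lemma \ref{L4}.

Let the $h_i$ be independent samples from $\rho$, and put $H=\sqrt{N\lambda}$.
By (\ref{tail}), some $h_i$ exceeds $H$ with probability $O(1/\ln N)$, and
$\langle h\one_{h>H}\rangle=O(\sqrt{\lambda/N})$. By symmetrization and Doob's
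inequality, the supremum over $t$ of the absolute deviation of
$\sum_ih_i\one_{t<h_i\le H}$ from its mean has expectation
$O(\sqrt{N\lambda})$. The sum $\sum_ih_i^2\one_{h_i\le H}$ has mean
$O(N\lambda)$ and variance $o(N^2\lambda^2)$. This proves (\ref{H}).

In the BA model, Chernoff's bound and the Borel--Cantelli lemma give almost
surely $g_j\le C\ln(j+1)$ and $g_j+g_j'=2mj[1+O(\ln j/\sqrt j)]$. The
independent variables $\ln(1-\psi_i)$ have mean $-1/(2i)+O(i^{-2})$ and variance
$O(i^{-2})$. After centering and multiplying by $\sqrt i/\ln i$, their variances
are summable, so their series converges almost surely. Summation by parts gives
\begin{equation}\label{prod}
\prod_{j<i<v}(1-\psi_i)=\sqrt{j/v}\,\exp[O(\ln(j+1)/\sqrt j)],
\end{equation}
and (\ref{pi}) follows.

Both models satisfy
\begin{equation}\label{sums}
\sum_j(h_j^+)^2\le CN\lambda,\qquad
\sum_{j:\,h_j^-\le N^{0.1}}(h_j^-)^2\ge cN\lambda,\qquad h_j^+\le C\lambda h_j .
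\end{equation}
For hidden variables this follows from (\ref{M}) and (\ref{H}) by integration by
parts. For BA, use the almost sure convergence of $\sum_j(\xi_j-\E\xi_j)/j$ for
$\xi_j=\max(1,g_j)^2$ and $\xi_j=\min(1,g_j)^2$, and keep only $j\ge N^{0.8}$ in
the second sum.

Consider now one step of an exploration. Suppose that so far all revealed links
have led to distinct new vertices, and that the vertices discovered by all
explorations have $h^+$ weight at most $V=4\sqrt N\lambda^{-10}$. For hidden
variables the unrevealed links keep their law. For BA the unrevealed stubs are
independent and conditioned to avoid the processed vertices. By (\ref{pi}),
their probabilities become
\[
\pi_{vj}\le\tilde\pi_{vj}\le\pi_{vj}(1+CVh_v/N).
\]
A discovered but unprocessed vertex has $\nu=m-1$ unrevealed stubs if it is
younger than its parent, and $\nu=m$ otherwise. In both models an unrevealed
link $ij$ has probability at most $Ch_i^+h_j^+/N$.

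Let $U$ be the shell being processed and $W$ the next one. By (\ref{sums}),
$\E h^+(W)\le C\lambda h^+(U)$. The probability that a new link ends at a
discovered vertex, or that two links end at the same vertex, is at most
$CV^2/N+\sum_j(CVh_j^+/N)^2\le C\lambda V^2/N$. We claim that, given the past,
\begin{equation}\label{step}
\E e^{-f(W)}=e^{-Tf(U)}+O(\lambda^3V/\sqrt N)=e^{-Tf(U)}+O(\lambda^{-7})
\end{equation}
for all $f=T^j(sh^\pm)$ with $j\le\ln N$ and $1/s\in\{0,\dots,R_1\}$. These
functions are nondecreasing in $h$. For BA this follows by induction from
(\ref{TBA}), since $hA(x)$ is the average of $G_f^o$ over $(0,x]$.

For hidden variables, an undiscovered vertex $j$ joins $W$ independently with
probability $z_j+O(z_j^2)$, where $z_j=h(U)h_j/\beta$. Since
$\sum_jz_j^2\le C\lambda V^2/N$, the left side of (\ref{step}) is
\[
\exp\Big[-\sum_jz_j(1-e^{-f(h_j)})\Big]+O(\lambda V^2/N).
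\]
Including the discovered vertices changes the sum by $O(V^2/N)$. By (\ref{H})
and monotonicity, the full sum is $Tf(U)+O(\lambda V/\sqrt N)$. This proves
(\ref{step}).

For BA, put $\chi_j(\nu)=1-e^{-f(h_j,g_j,\nu)}$ and $x_v=1/h_v$. Almost surely,
for all large $N$, all $v$ and all the above $f$,
\begin{equation}\label{lln}
\sum_{j<v}\frac{g_j\chi_j(m)}{2m\sqrt{jv}}
=h_vA(x_v)+O\Big(\frac{\lambda^3}{\sqrt v}\Big),\qquad
\sum_{j>v}\frac{\chi_j(m-1)}{2\sqrt{jv}}
=h_vB(x_v)+O\Big(\frac{\lambda^3}{\sqrt v}\Big).
\end{equation}
Indeed, the factor $g_j/m$ turns Gamma$(m)$ into Gamma$(m+1)$. So the
expectations over the strengths are monotone Riemann sums for the right sides,
with error $O(1/\sqrt v)$. After truncating the strengths at $\lambda^{3/2}$,
Hoeffding's inequality bounds the probability of a deviation $\lambda^3/\sqrt v$
by $2e^{-c\ln^2N}$. This is summable over $v$, $f$ and $N$.

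Give each link from $U$ to a new vertex its own factor $e^{-f}$. The product of
these factors equals $e^{-f(W)}$ except with probability $O(\lambda V^2/N)$. By
independence of the stubs, its mean is
$\prod_{v\in U}(1-a_v)^{\nu_v}\prod_j(1-b_j)^m$, where $j$ runs over the
undiscovered vertices and
\[
a_v=\sum_{j<v}\tilde\pi_{vj}\chi_j(m),\qquad
b_j=\chi_j(m-1)\sum_{v\in U,\,v<j}\tilde\pi_{jv}.
\]
Now use (\ref{pi}), (\ref{lln}), and $1/\sqrt v=h_v/\sqrt N\le V/\sqrt N$ for
$v\in U$. We find
\begin{align*}
a_v&=h_vA(x_v)+O(\lambda^3h_v/\sqrt N),\qquad
\sum_jb_j^2=O(\lambda V^2/N),\\
m\sum_jb_j&=[1+O(\lambda V/\sqrt N)]\sum_{v\in U}g_vh_vB(x_v)
+O(\lambda^3V/\sqrt N).
\end{align*}
Errors add in a product of factors from $[0,1]$, and
$|e^{-z(1+\varepsilon)}-e^{-z}|\le C|\varepsilon|$ for $z\ge0$ and small
$\varepsilon$. Comparison with (\ref{TBA}) proves (\ref{step}).

The same estimates, namely (\ref{H}) or Hoeffding's inequality together with
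monotonicity, apply to the root. They show that the mean of $e^{-T^k(sh^\pm)}$
over a uniform vertex is $\E e^{-sZ_k^\pm}+O(\lambda/\sqrt N)$.

We also need a bound for an overflowing shell. For $j\ge1$ and $s\le1$,
\begin{equation}\label{low}
e^{-T^j(sh^\pm)}\le1/(1+csh).
\end{equation}
For hidden variables this holds because $\phi^j(s)\ge\min(s,u_*)$. For BA,
monotonicity gives $hA(x)\ge G^o_f(x)$. Hence $e^{-Tf}\le1-G_f^o$ and
$G^o_{Tf}\ge G_f^o$, and (\ref{low}) follows by induction from (\ref{size}). An
overflowing shell $U$ has $h(U)\ge cR/\lambda$ by (\ref{sums}). So, for every
$s\ge1/R_1$ and $j\ge1$,
\begin{equation}\label{over}
\exp[-T^j(sh^\pm)(U)]\le C\lambda R_1/R=O(\lambda^{-5}).
\end{equation}

We can now finish the proof. Except with probability $O(\lambda^{-5})$, all of
the following hold. The root is new and has $h^+\le R$. Links lead to distinct
new vertices. By Markov's inequality, each shell that follows one of weight at
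most $R$ has weight at most $R\lambda^7$, and the shell that follows the
overflow has weight at most $R\lambda^{13}$. By (\ref{step}) and (\ref{over})
with $f=h^-/R_1$, this last shell has $h^-$ weight at least $R_1$. The
exploration is then clean.

Finally, consider $\exp[-T^{k-j}(sh^\pm)(\Gamma_j)]\in[0,1]$ as a process in
$j\le k$. Stop it at an overflow, or when one of the first two conditions of
cleanness fails. By (\ref{step}), its mean changes by
$O(k\lambda^{-7})=O(\lambda^{-6})$ in total. At an overflow its value is
$O(\lambda^{-5})$ by (\ref{over}). If it is not stopped, it ends at
$e^{-sS_k^\pm}$. This proves (\ref{cmp}). $\Box$

{\it Appendix C.} We prove Lemma \ref{L5}.

(i) A shortest path from $U$ to $U'$ uses only unrevealed links, and in the BA
model different links use different stubs. By (\ref{sums}), the expected number
of such paths of length $n'$ is at most
$C^{n'}\lambda^{n'-1}h^+(U)h^+(U')/N$. Summing over $n'\le n$ gives the first
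bound. This is the usual path counting, as in \cite{CL,DMM}.

For the second bound, split the undiscovered vertices with $h^-\le N^{0.1}$ into
layers $J_1,\dots,J_{n-1}$, each with $\sum(h_j^-)^2\ge cN\lambda/n$. This is
possible by (\ref{sums}). Put $J_0=U$ and $J_n=U'$. In the BA model, let each
vertex of $J_1,\dots,J_{n-1}$ use only its first stub toward the previous layer
and only its second stub toward the next. Let each vertex of $U\cup U'$ use one
unrevealed stub. Links between different pairs of consecutive layers are then
independent. In both models, subsets $X$ and $X'$ of consecutive layers are
unlinked with probability at most
\begin{equation}\label{link}
\exp[-c\,h^-(X)h^-(X')/N].
\end{equation}

Let $X_0=U$, and let $X_i$ consist of the vertices of $J_i$ linked to $X_{i-1}$.
Given $X_{i-1}$, the events $j\in X_i$ are pairwise nonpositively correlated.
For BA this is because a stub misses two targets with probability
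$1-p-p'\le(1-p)(1-p')$. So the variance of $h^-(X_i)$ is at most $N^{0.1}$ times
its mean. If $h^-(X_{i-1})\ge S$ with $N^{0.4}\le S\le N^{0.6}$, this mean is at
least $2c\lambda S/n$ by (\ref{link}). By Chebyshev's inequality,
$h^-(X_i)\ge c\lambda S/n$ except with probability $4N^{-0.3}$. Since
$\lambda^n=N^{o(1)}$ and $h^-(U)\le\sqrt N$, we can iterate this and get
$h^-(X_{n-1})\ge(c\lambda/n)^{n-1}h^-(U)$, except with probability $N^{-0.2}$.
It remains to apply (\ref{link}) to $X_{n-1}$ and $U'$, and to use
$e^{-z}\le1/z$.

(ii) In the BA model, the first stub of any $v\ge2$ ends in $[1,v/2]$ with
probability at least $c$, by (\ref{prod}). Following first stubs therefore leads
from $v$ to vertex $1$ within $C\ln N$ steps, except with probability $N^{-2}$.
A union bound over $v$ finishes this case.

For hidden variables, process the shells around a given vertex for at most
$2\ln^4N$ steps, stopping when one has weight at least $N^{0.6}$. Until then the
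discovered weight is below $N^{0.7}$. Each of the following three statements
fails with probability at most $e^{-c\ln^2N}$.

First, within $\ln^4N$ steps some shell is empty or has weight at least
$\ln^2N$. Indeed, by (\ref{H}) and (\ref{tail}), the undiscovered vertices with
$h>\ln^2N$ have total weight at least $cN/\ln^2N$. Each nonempty shell is thus
linked to one of them with probability at least $c/\ln^2N$.

Second, once the weight is at least $\ln^2N$, it at least doubles at every step
until it reaches $N^{0.6}$. To see this, fix $H$ with $M(H)>8$. If the current
shell has weight $S$, the vertices with $h\le H$ contribute at least $4S$ to the
mean weight of the next, and Chernoff's bound applies.

Third, when a shell of weight at least $N^{0.6}$ is reached, the heaviest vertex
of the network has been discovered or is linked to that shell. This holds
because its weight exceeds $N^{0.45}$, by (\ref{H}) and (\ref{tail}).

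By a union bound, every vertex is within distance $2\ln^4N+1$ either of its
whole component or of the heaviest vertex. $\Box$

\end{document}
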